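\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\optdis}{\textsc{Optimal Discretization}\xspace}
\newcommand{\clique}{\textsc{Clique}\xspace}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W[1]}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{The Optimal Exponent for Optimal Discretization is Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \optdis we are given $n$ red and blue points in the plane, and we ask whether $k$ axis-parallel lines can cut the plane into regions none of which contains both colors. Kratsch, Masa\v{r}\'{i}k, Muzi, Pilipczuk, and Sorge [SODA 2021] solved the problem in time $2^{\Oh(k^2\log k)}n^{\Oh(1)}$. They asked whether the parametric factor can be lowered to $2^{o(k^2)}$, how small the polynomial factor can be, and whether there is a polynomial kernel.

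We answer these questions. We give a deterministic algorithm with running time $2^{\Oh(k^2)}n+\Oh(n\log n)$ for any number of colors. For $k>\sqrt{\log n}$, the factor $2^{\Oh(k^2)}$ improves further to $2^{\Oh(k\log k+k\sqrt{\log n})}$. We then show that the red-blue problem can be solved in time $2^{o(k^2)}n^{\Oh(1)}$ if and only if $\FPT=\Wone$, and that it has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Finally, we show that the three-dimensional problem is W[1]-hard, which answers a question of Bonnet, Giannopoulos, and Lampis [IPEC 2017].
\end{abstract}

\section{Introduction}

Cutting a labeled point set into homogeneous pieces is a basic task in computational geometry and in machine learning. When the cuts are axis-parallel, it amounts to rounding each numerical feature to a few values without confusing two examples that have different labels. The case of two features is known as \optdis. It is fixed-parameter tractable in the number of cuts~\cite{KMMPS}. In this work we determine the right dependence of the running time on this parameter.

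The input consists of an integer $k$ and a set $P\subseteq\mathbb{Q}^2$ of $n$ points, each colored red or blue. A set of horizontal and vertical lines is a \emph{separation} if every two points of different colors lie strictly on opposite sides of one of the lines. The task is to find a separation with at most $k$ lines, or to report that there is none. The definition makes sense for any number of colors and, with hyperplanes in place of lines, in any dimension. Unless stated otherwise, we mean two colors and two dimensions. We work in the RAM model, and comparing two coordinates takes unit time.

\begin{theorem}\label{thm:main}
\optdis with any number of colors can be solved deterministically in time $2^{\Oh(k^2)}n+\Oh(n\log n)$. More precisely, it can be solved in time
\[
2^{\Oh\left(k\log k\,+\,k\min\{k,\sqrt{\log n}\}\right)}\cdot n+\Oh(n\log n).
\]
\end{theorem}

The quadratic exponent is optimal if $\FPT\neq\Wone$, and this assumption cannot be weakened. As usual in this context, $o(k^2)$ stands for $\Oh(k^2/g(k))$ with $g$ computable, nondecreasing, and unbounded.

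\begin{theorem}\label{thm:iff}
\optdis can be solved in time $2^{o(k^2)}n^{\Oh(1)}$ if and only if $\FPT=\Wone$.
\end{theorem}

The construction behind the lower bound gives two more results.

\begin{theorem}\label{thm:kernel}
\optdis parameterized by $k$ has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Moreover, it is $\mathrm{WK[1]}$-complete.
\end{theorem}

\begin{theorem}\label{thm:3d}
Separating red and blue points in $\mathbb{Q}^3$ by $k$ axis-parallel planes is $\Wone$-hard parameterized by~$k$.
\end{theorem}

\paragraph{Motivation and related work.}
\optdis is NP-complete~\cite{Meg} and APX-hard, and it has a polynomial-time $2$-approximation~\cite{CDKW}. Its generalizations to \textsc{Rectangle Stabbing}~\cite{DFRS} and to lines of arbitrary slope~\cite{BGL} are W[1]-hard. Bonnet, Giannopoulos, and Lampis~\cite{BGL} conjectured that it is fixed-parameter tractable, and they asked about three dimensions. Kratsch, Masa\v{r}\'{i}k, Muzi, Pilipczuk, and Sorge~\cite{KMMPS} proved the conjecture with running time $2^{\Oh(k^2\log k)}n^{\Oh(1)}$. To our knowledge, this has remained the best parameterized bound. Theorems~\ref{thm:main}--\ref{thm:kernel} address the three questions on \optdis in their conclusions.

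Since then, W{\l}odarczyk~\cite{Wlo} placed the problem in the class WK[1] of Hermelin et al.~\cite{HKSWW}, whose complete problems are conjectured to have no polynomial Turing kernels. Kozma and Tan~\cite{KT} gave an $\Oh(1.9602^n)$-time algorithm, aimed at large $k$. Exhaustive search takes time $n^{k/2+\Oh(1)}$, which is faster than the algorithm of~\cite{KMMPS} once $k=\Omega(\log n)$; see~\cite{KT}. The bound of Theorem~\ref{thm:main} is $n^{1+o(k)}$ for all $k=n^{o(1)}$.

Tight exponents are traditionally derived from the Exponential Time Hypothesis, a refutation of which has recently been announced (see~\cite{DL}). We do not use that hypothesis. Other running-time lower bounds under $\FPT\neq\Wone$ appear in~\cite{Mol}. Other problems for which such a bound is equivalent to $\FPT\neq\Wone$ appear in~\cite{Exact}. The general link between subexponential and parameterized complexity is described by Chen and Grohe~\cite{CG}.

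\paragraph{Our approach.}
We take three ideas from~\cite{KMMPS}: start from an approximate solution, guess the contents of the cells to obtain a CSP, and follow the color alternation in a sliding slab. We use the alternation differently, namely to delete points until the remaining set has bounded twin-width~\cite{tww1}, with a bound polynomial in $k$. The resulting CSP is solved by the method of Guillemot and Marx~\cite{GM}, which merges intervals and runs dynamic programming over connected sets. We use merge sequences of logarithmic depth, as in~\cite{tww2}. Twin-width was applied to CSPs with few variables by Hatzel et al.~\cite{Hat} and, with an explicit dynamic program, by Jonsson et al.~\cite{JLVW}. The new ingredients are the deletion rule, the clustering of the solution lines with its two applications, and the hardness constructions.

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} is an informal overview. Sections~\ref{sec:sparse} and~\ref{sec:csp} treat sparse ordered graphs and the auxiliary CSP. Section~\ref{sec:alg} proves Theorem~\ref{thm:main}. Section~\ref{sec:hard} proves Theorems~\ref{thm:kernel} and~\ref{thm:3d} and one direction of Theorem~\ref{thm:iff}, and Section~\ref{sec:converse} proves the other direction. Section~\ref{sec:conclusions} lists open problems.

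\section{Overview}\label{sec:overview}

\paragraph{Deleting points.}
If the colors in a vertical slab alternate many times from bottom to top, then every solution has a vertical line in that slab. We record these requirements explicitly, in both directions. After that, only certain \emph{exposed} points matter. They can be covered by $k^{\Oh(1)}$ curves, each of which crosses every axis-parallel line $k^{\Oh(1)}$ times. Hence they occupy only $k^{\Oh(1)}m$ cells of any grid with $m$ lines. This sparsity lets us test in time $k^{\Oh(k)}n$ whether a prescribed coloring of the cells can be realized. For two colors there are $2^{\Oh(k^2)}$ colorings, which already gives the first bound of Theorem~\ref{thm:main}.

\paragraph{Clusters.}
For any $s$, we can split the solution lines into clusters of size at most $s$ and confine each line to an interval, so that different clusters do not interact. This costs about $n^{k/s}$ guesses. Then only $\Oh(ks)$ bits of the coloring remain to be guessed, and $s=\sqrt{\log n}$ balances the two costs. With $s=k/r$, the same clustering reduces the problem to finding a clique whose size depends only on $r$.

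\paragraph{Hardness.}
The lower bound mirrors this trade-off. We force $s$ vertical and $s$ horizontal lines to move together, so that they all encode one value. Each of their $s^2$ crossings can read an arbitrary bit of this value. Two such groups that bound common cells can therefore compare $s^2$ bits. Thus $\Oh(\sqrt{\log \nu})$ lines suffice to compare two vertices of a $\nu$-vertex graph.

\section{Sparse ordered graphs, hierarchies, and clusters}\label{sec:sparse}

\subsection{Basic definitions and hierarchies}

Let $G$ be a graph on the vertex set $[N]=\{1,\dots,N\}$. Two disjoint vertex sets are \emph{adjacent} if an edge joins them. For a partition $\mathcal P$ of $[N]$, let $G/\mathcal P$ be the adjacency graph of its parts.

\begin{definition}
The graph $G$ is \emph{$d$-sparse} if it has maximum degree at most $d$ and, for every partition $\mathcal P$ of $[N]$ into intervals, $G/\mathcal P$ has at most $d|\mathcal P|$ edges.
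\end{definition}

\begin{lemma}\label{lem:hierarchy}
Given a $d$-sparse graph $G$, one can compute in time $d^{\Oh(1)}N$ interval partitions $\mathcal P_0,\dots,\mathcal P_L$ and the graphs $G_i=G/\mathcal P_i$ such that
\begin{itemize}
\item $\mathcal P_0$ consists of singletons, $\mathcal P_L=\{[N]\}$, and each part of $\mathcal P_{i+1}$ is a union of one or two parts of $\mathcal P_i$;
\item every $G_i$ has maximum degree at most $\Delta:=12d$;
\item $L=\Oh(\log N)$ and $\sum_i|\mathcal P_i|\le 6N$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $\mathcal P_i$ has $m\ge2$ parts. Form $\lfloor m/2\rfloor\ge m/3$ disjoint pairs of consecutive parts. The degrees in $G_i$ sum to at most $2dm$, so at most $m/6$ pairs have degree sum above $\Delta$. Merge each of the other pairs. A merged part has degree at most $\Delta$, and the degree of an unmerged part does not grow. We have $|\mathcal P_{i+1}|\le 5m/6$, and $G_{i+1}$ is obtained from $G_i$ in time $d^{\Oh(1)}m$.
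\end{proof}

We fix such a hierarchy. A part of $\mathcal P_i$ is always considered together with its \emph{level} $i$, so the parts form a rooted tree. We write $I_i(v)$ for the part of level $i$ that contains $v$. The parents of adjacent parts of the same level are equal or adjacent.

\subsection{Clusters and traces}

A part $J'$ \emph{follows} a part $J$ if, for some $i$, the parent of $J'$ is equal or adjacent in $G_i$ to a proper ancestor of $J$. At most $2L(\Delta+1)$ parts follow a given part. A \emph{trace} is a sequence of parts in which every term but the first follows some earlier term. The traces of length $t$ are easy to enumerate, and their number is at most
\begin{equation}\label{eq:traces}
6N\cdot\bigl(2tL(\Delta+1)\bigr)^t .
\end{equation}

\begin{lemma}\label{lem:clusters}
Let $Z$ be an independent set of $G$ and let $1\le s<|Z|$. Then $Z$ can be partitioned into \emph{clusters} of size at most $s$, and each cluster $A$ can be given a level $i_A$, so that the following holds. Put $J(v)=I_{i_A}(v)$ for $v\in A$, and put $U_A=\bigcup_{v\in A}J(v)$.
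\begin{enumerate}[(i)]
\item If a part of level $i_A$ is equal or adjacent to $J(v)$ for some $v\in A$, then it contains no vertex of $Z\setminus A$.
\item The sets $U_A$ are pairwise disjoint and nonadjacent.
\item The clusters can be divided into at most $|Z|/s$ \emph{classes} so that, in each class, the parts $J(v)$ of its vertices form a trace when suitably ordered.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H_i$ be the graph on $Z$ that joins $v$ and $w$ if $I_i(v)$ and $I_i(w)$ are equal or adjacent. Then $H_0$ is edgeless, $H_i\subseteq H_{i+1}$, and $H_L$ is complete. Hence the pairs $(i,A)$, where $A$ is a component of $H_i$, form a tree with root $(L,Z)$. Call a node $(i,A)$ \emph{large} if $|A|>s$, and \emph{small} otherwise. The root is large and the leaves are small. For every small node $(i,A)$ with a large parent, we make $A$ a cluster and set $i_A=i$. The clusters partition $Z$.

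Property (i) holds because $A$ is a component of $H_{i_A}$. For (ii), take $v\in A$ and $w\in A'$ with $i_A\ge i_{A'}$. If $J(v)$ and $J(w)$ intersect or are adjacent, then $I_{i_A}(w)$ is equal or adjacent to $J(v)$. So $w\in A$ by (i).

For (iii), we build the traces one cluster at a time. To \emph{append a cluster $A$ from $v\in A$} means to append the parts $J(u)$, $u\in A$, in the order of a graph search of $H_{i_A}[A]$ from $v$. Each of these parts, except possibly the first, follows an earlier one.

Process the large nodes $(i,B)$ bottom-up, so that afterwards all clusters inside $B$ have been appended. If $(i,B)$ has no large child, start a new trace with one of its child clusters. Otherwise, the clusters inside its large children have already been appended. Suppose that some child cluster is still missing. Since $H_i[B]$ is connected, it has an edge $vw$ with $v$ in a missing cluster $A$ and $w$ in an appended cluster. The parent of $J(v)$ is $I_i(v)$, and $I_i(w)$ is a proper ancestor of $J(w)$. Thus $J(v)$ follows $J(w)$. We append $A$ from $v$ to the trace that received the cluster of $w$, and repeat.

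A trace is started only at a large node without large children. The sets of these nodes are pairwise disjoint and have more than $s$ elements, so there are at most $|Z|/s$ traces.
\end{proof}

\section{Auxiliary CSP}\label{sec:csp}

\begin{definition}
An \emph{auxiliary CSP instance} consists of a graph $G$ on $[N]$, an integer $\lambda\ge2$, and a relation $R_{uv}\subseteq[\lambda]^2$ for every edge $uv$ with $u<v$. A \emph{satisfying labeling} is a nondecreasing map $h\colon[N]\to[\lambda]$ such that $(h(u),h(v))\in R_{uv}$ for all these edges. A \emph{jump} of $h$ is a vertex $v$ with $h(v)<h(v+1)$.
\end{definition}

\begin{theorem}\label{thm:csp}
Given an auxiliary CSP instance with a $d$-sparse graph, one can find a satisfying labeling, or conclude that there is none, in time $(d\lambda)^{\Oh(\lambda)}N$.
\end{theorem}
\begin{proof}
Compute the hierarchy of Lemma~\ref{lem:hierarchy}. Given labels for the first and last vertex of a part (its \emph{ends}), call the part \emph{split} if these labels differ. A nondecreasing labeling splits fewer than $\lambda$ parts of each level, and it is constant on every unsplit part. For $S\subseteq\mathcal P_i$, let $\overline S$ consist of $S$ and its neighbors in $G_i$.

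A \emph{state} of level $i$ is a pair $(S,\tau)$. Here $S\subseteq\mathcal P_i$ is nonempty and connected in $G_i$, and $\tau$ is a nondecreasing labeling of the ends of the parts of $\overline S$ that splits exactly the parts of $S$. The state is \emph{feasible} if $\tau$ extends to a nondecreasing labeling of $\bigcup\overline S$ that satisfies every constraint with an endpoint in $\bigcup S$. We call such an extension a \emph{witness}. There are no states of level $0$.

Let $(S,\tau)$ be a state of level $i\ge1$. By \emph{children} we mean the children of the parts of $\overline S$. A \emph{refinement} is a nondecreasing extension $\tau'$ of $\tau$ to the ends of all children. A child split by $\tau'$ has its parent in $S$, so all its neighbors in $G_{i-1}$ are children. Therefore every component $S'$ of the subgraph of $G_{i-1}$ induced by the split children, with the restriction of $\tau'$, is a state of level $i-1$. We claim that $(S,\tau)$ is feasible if and only if it has a refinement such that
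\begin{enumerate}[(a)]
\item the constant labels of the unsplit children satisfy every constraint that has an endpoint in $\bigcup S$ and has both endpoints in unsplit children, and
\item the states of all the components $S'$ are feasible.
\end{enumerate}
A witness for $(S,\tau)$ restricts to such a refinement and to witnesses for (b). Conversely, given (a) and (b), label each unsplit child by its constant and each split child by the witness of its component. This labeling extends $\tau'$ and is nondecreasing on each child, so it is nondecreasing. For each component $S'$, it agrees with the witness of $S'$ on all of $\bigcup\overline{S'}$, because the parts of $\overline{S'}\setminus S'$ are unsplit. So it satisfies every constraint with an endpoint in a split child. The other required constraints hold by (a). This proves the claim.

We evaluate all states level by level. To test (a), we store for every two equal or adjacent parts of the same level the pairs of constant labels that satisfy all constraints between them. These tables are computed bottom-up in time $(d\lambda)^{\Oh(1)}N$.

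A given part lies in at most $(\Delta+1)^{2\lambda}$ connected sets of fewer than $\lambda$ parts, as each such set is the vertex set of a walk of length below $2\lambda$ from that part. For each set there are at most $(2\lambda(\Delta+1)+1)^\lambda$ nondecreasing maps $\tau$. Each state has at most $\lambda^{2\lambda}$ refinements. We keep each state in a list attached to the first part of $S$, so a lookup takes time $(d\lambda)^{\Oh(\lambda)}$. There are at most $6N$ parts, which gives the claimed running time.

Finally, a nonconstant satisfying labeling exists if and only if some state of level $L$ is feasible, and it is recovered by following the successful refinements. Constant labelings are tested directly.
\end{proof}

\section{From Optimal Discretization to the auxiliary CSP}\label{sec:alg}

In this section the number of colors is arbitrary. We assume $n\ge2$, and we read $k^{\Oh(1)}$ and $k^{\Oh(k)}$ as constants when $k\le1$.

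\subsection{Approximate solution and cells}

\paragraph{Coordinates.}
Sort the points by each coordinate, breaking ties arbitrarily. Give the $i$th point from the left the $x$-coordinate $2i$, and the $j$th point from the bottom the $y$-coordinate $2n+2j$. Let $N=4n$. From now on, a \emph{line} is an odd integer in $[N]$ other than $2n+1$. It is vertical if it is smaller than $2n+1$, and horizontal otherwise. A line is \emph{allowed} if it runs between two consecutive points whose original coordinates in that direction differ. A \emph{solution} is a separation that consists of at most $k$ lines, all of them allowed. Finding a solution is equivalent to the original task. There are at most $2n-2$ allowed lines, so we assume $k\le2n-2$.

A set of lines cuts the plane into open \emph{columns}, \emph{rows}, and \emph{cells}.

\paragraph{Slabs and alternation.}
A \emph{vertical slab} is an interval $[a,b]$ whose ends are $x$-coordinates of points. List the points with $x$-coordinate in $[a,b]$ from bottom to top. The maximal monochromatic segments of this list are its \emph{blocks}, and the number of color changes is the \emph{alternation} of the slab. Horizontal slabs are defined symmetrically. A set of lines \emph{stabs} a slab if one of the lines belongs to the interval. We use two facts throughout. Shrinking a slab does not increase its alternation. A slab that is not stabbed by a separation $\Gamma$ has alternation at most $|\Gamma|$.

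\begin{lemma}\label{lem:apx}
In time $\Oh(n\log n)$ one can either conclude that there is no solution, or find a separation $\Gamma_0$ with at most $K:=k(k+2)$ lines, not necessarily allowed.
\end{lemma}
\begin{proof}
Going from left to right, divide the points greedily into maximal vertical slabs of alternation at most $k$. A balanced search tree maintains the alternation in time $\Oh(\log n)$ per point. Each slab but the last, extended by the next point, is stabbed by every solution. No line stabs two of these extended slabs. So we may reject if there are more than $k+1$ slabs. Otherwise, put a vertical line between every two consecutive slabs, and a horizontal line between every two consecutive blocks of each slab.
\end{proof}

\subsection{Exposed points}

Call a slab \emph{heavy} if its alternation exceeds $K$. Every solution stabs every heavy slab, and so does $\Gamma_0$. For the $x$-coordinate $a$ of a point, let $[a,\rho(a)]$ be the longest vertical slab that starts at $a$ and is not heavy. Let $W(a)$ be its list of points. The function $\rho$ is nondecreasing. Moreover, $W(a)$ contains every point $p$ with $x(p)\ge a$ that lies in the same column of $\Gamma_0$ as $a$.

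\begin{definition}
Let $p$ be a point in the cell $C$ of $\Gamma_0$. We call $p$ \emph{exposed} if the block of $W(x(p))$ that contains $p$ has no point of $C$ above $p$. Apply this definition to each of the eight images of $(P,\Gamma_0)$ obtained by reversing and exchanging the axes. Let $Q\subseteq P$ be the set of points that are exposed in at least one image.
\end{definition}

We compute $\rho$ and the exposed points by a sweep with two pointers. We maintain three search trees ordered by height. They hold the points of $W(a)$, the top points of its blocks, and the points of the current column of $\Gamma_0$ with $x$-coordinate at least $a$. There are $\Oh(n)$ updates, and testing a point takes two successor queries. The inclusion-minimal heavy vertical slabs are the slabs $[a,\rho(a)+2]$ with $\rho(a)<\rho(a+2)$. So $Q$ and all minimal heavy slabs are found in time $\Oh(n\log n)$.

\begin{lemma}\label{lem:exposed}
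Suppose that a set of lines $\Gamma$ stabs all heavy slabs, and that no cell of $\Gamma$ contains two points of $Q$ of different colors. Then $\Gamma$ is a separation of $P$.
\end{lemma}
\begin{proof}
Suppose not. Among the pairs $p,q\in P$ of different colors that share a cell of $\Gamma$, choose one whose bounding rectangle is inclusion-minimal. The rectangle contains no third point, since that point would differ in color from $p$ or from $q$. We show that $p\in Q$. By symmetry also $q\in Q$, which is a contradiction.

Some line of $\Gamma_0$ separates $p$ from $q$. Pass to the image in which this line is vertical and $q$ lies above and to the right of $p$. The slab $[x(p),x(q)]$ is not stabbed by $\Gamma$, so it is not heavy, and $q\in W(x(p))$. Suppose that the block of $p$ in $W(x(p))$ contains a point $p'$ above $p$ from the same cell of $\Gamma_0$. Then $p'$ is below $q$, because $q$ has another color. Also, $p'$ is to the right of $p$ and to the left of the separating line. So $p'$ lies in the rectangle, which is impossible. Hence $p$ is exposed.
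\end{proof}

\begin{lemma}\label{lem:switch}
List the exposed points of a cell $C$ of $\Gamma_0$ from bottom to top. For every $x$-coordinate $a$ of a point, this list switches between the sides $x<a$ and $x\ge a$ at most $K+2$ times.
\end{lemma}
\begin{proof}
We may assume that both sides occur, so $a$ lies in the column of $C$. Let $r$ be the number of maximal segments of the list on the side $x\ge a$. There are at most $2r$ switches. Choose a subsequence $p'_1,p_1,p'_2,\dots,p_{r-1},p'_r$ of the list with all $x(p_i)<a$ and all $x(p'_i)\ge a$. All the points $p'_i$ belong to $W(a)$.

The list $W(x(p_i))$ contains $p'_{i+1}$. Since $p_i$ is exposed, it also contains a point $q_i$ of another color whose height is between those of $p_i$ and $p'_{i+1}$. This point lies in the row of $C$ and to the right of $p_i$, but not in $C$. So it lies to the right of $C$, and
\[
a\le x(q_i)\le\rho(x(p_i))\le\rho(a).
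\]
Thus $p'_1,q_1,p'_2,\dots,q_{r-1},p'_r$ is a subsequence of $W(a)$ with $2(r-1)$ color changes. Hence $2(r-1)\le K$.
\end{proof}

\subsection{CSP formulation}

Let $G$ be the graph on $[N]$ with the following edges:
\begin{itemize}
\item a \emph{path edge} $\{v,v+1\}$ for every $v<N$;
\item a \emph{slab edge} $\{u,v\}$ for every inclusion-minimal heavy slab $[u,v]$, vertical or horizontal;
\item a \emph{point edge} $\{x(p),y(p)\}$ for every $p\in Q$.
\end{itemize}
The odd vertices form an independent set of $G$.

\begin{lemma}\label{lem:sparse}
The graph $G$ is $d$-sparse for $d=3+8(K+1)^2(K+3)=k^{\Oh(1)}$.
\end{lemma}
\begin{proof}
No minimal heavy slab contains another. So their left ends are distinct, their right ends are distinct, and both come in the same order. In particular, $G$ has maximum degree at most $5$.

Fix a partition of $[N]$ into $m$ intervals. The path edges join $m-1$ pairs of intervals. If we list the slab edges from left to right, then the interval containing each end changes at most $m-1$ times. So the slab edges join fewer than $2m$ pairs.

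Now fix one of the eight images and one of the at most $(K+1)^2$ cells of $\Gamma_0$. Go through the exposed points $p$ of this cell from bottom to top. The interval containing $y(p)$ changes at most $m-1$ times. By Lemma~\ref{lem:switch}, applied to each boundary between two intervals, the interval containing $x(p)$ changes at most $(K+2)(m-1)$ times. So the edges of these points join at most $(K+3)m$ pairs.
\end{proof}

For a set of lines $\Gamma$, define
\[
h_\Gamma(v)=1+\bigl|\{u\in\Gamma\cup\{2n+1\}: u<v\}\bigr|.
\]
If $\Gamma$ has $a$ columns and $b$ rows, then $h_\Gamma$ numbers the columns by $1,\dots,a$ and the rows by $a+1,\dots,a+b$. A \emph{pattern} is a map $M$ from $[a]\times\{a+1,\dots,a+b\}$ to the colors, where $a,b\ge1$ and $a+b\le k+2$. It \emph{matches} $\Gamma$ if $\Gamma$ has $a$ columns and $b$ rows and every $p\in Q$ has color $M(h_\Gamma(x(p)),h_\Gamma(y(p)))$.

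For a pattern $M$, let $\mathcal I_M$ be the auxiliary CSP instance on $G$ with $\lambda=a+b$ and the following constraints.
\begin{itemize}
\item A path edge $\{v,v+1\}$ requires $h(v)\le a<h(v+1)$ if $v=2n+1$. It requires $h(v)\le h(v+1)$ if $v$ is an allowed line, and $h(v)=h(v+1)$ in all other cases.
\item A slab edge $\{u,v\}$ requires $h(u)\ne h(v)$.
\item The point edge of $p$ requires that $M(h(x(p)),h(y(p)))$ is defined and is the color of $p$.
\end{itemize}

\begin{lemma}\label{lem:pattern}
If $M$ matches a solution $\Gamma$, then $h_\Gamma$ satisfies $\mathcal I_M$. Conversely, for any pattern $M$ and any satisfying labeling of $\mathcal I_M$, the jumps other than $2n+1$ form a solution. The instance $\mathcal I_M$ can be solved in time $k^{\Oh(k)}n$.
\end{lemma}
\begin{proof}
The first statement holds because a solution stabs all heavy slabs. For the second, the jumps other than $2n+1$ are allowed lines, and there are at most $a+b-2\le k$ of them. They stab all minimal heavy slabs, and hence all heavy slabs. Two points of $Q$ in a common cell get the same pair of labels, so they have the same color. Now Lemma~\ref{lem:exposed} applies. The running time follows from Theorem~\ref{thm:csp} and Lemma~\ref{lem:sparse}.
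\end{proof}

For two colors, trying all patterns already solves the problem in time $2^{k^2/4}k^{\Oh(k)}n+\Oh(n\log n)$. The next subsection gives a list of patterns that works for any number of colors and is shorter for large $k$.

\subsection{Branching steps}\label{sec:branch}

Fix a solution $\Gamma$, unknown to the algorithm, and the hierarchy of $G$ from Lemma~\ref{lem:hierarchy}. To \emph{guess} means to try all options. A \emph{crossing} is the intersection point of a vertical and a horizontal line of $\Gamma$. A cell is \emph{occupied} if it contains a point of $Q$. Put $s=\lceil\sqrt{\log n}\,\rceil$ and $t=k\min\{k,s\}$.

\paragraph{Branching step A: refining the approximate solution.}
If $s>k$, we set $\Gamma_1=\Gamma_0$ without branching. Otherwise, let $Z\supseteq\Gamma$ be a set of $k+1$ odd vertices. We guess the parts $J(v)$, $v\in Z$, given by Lemma~\ref{lem:clusters}. They form at most $(k+1)/s$ traces of total length $k+1$. By~\eqref{eq:traces}, the number of options is at most
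\[
n^{(k+1)/s}(k\log n)^{\Oh(k)}=2^{\Oh(k\log k+k\sqrt{\log n})}.
\]
For each guessed part $[\alpha,\beta]$, take the largest odd integer that is at most $\alpha$ and the smallest odd integer that is at least $\beta$. Add those of them that are lines to $\Gamma_0$, and call the result $\Gamma_1$. In both cases, $\Gamma_1$ is a separation with $k^{\Oh(1)}$ lines.

\begin{lemma}\label{lem:crossings}
For the correct guess, at most $t$ crossings lie in occupied cells of $\Gamma_1$.
\end{lemma}
\begin{proof}
This is trivial if $s>k$. Otherwise, suppose that the crossing of a vertical line $v$ and a horizontal line $w$ shares an open cell of $\Gamma_1$ with a point $p\in Q$. By the choice of the added lines, $x(p)\in J(v)$ and $y(p)\in J(w)$. The point edge of $p$ and Lemma~\ref{lem:clusters}(ii) show that $v$ and $w$ lie in one cluster. There are at most $ks$ such pairs.
\end{proof}

\paragraph{Branching step B: layout of the solution.}
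Consider every union of consecutive rows of $\Gamma_1$ whose points from $Q$, listed from left to right, have at most $k$ color changes. Cut this list at each color change and at each vertical line of $\Gamma_1$. Call the pieces the \emph{runs} of the union, and \emph{mark} the first and the last point of each run. Do the same for unions of consecutive columns, with the axes exchanged. This takes time $k^{\Oh(1)}n$ and marks $k^{\Oh(1)}$ points.

We guess the numbers of vertical and horizontal lines of $\Gamma$. For each of these lines, we guess how it compares ($<$, $=$, or $>$) with the lines of $\Gamma_1$ and with the coordinates of the marked points. There are $k^{\Oh(k)}$ options. The guess tells us which cell of $\Gamma$ contains each marked point, and which cell of $\Gamma_1$, if any, contains each crossing. We discard it if more than $t$ crossings lie in occupied cells of $\Gamma_1$.

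\paragraph{Branching step C: contents of the corners.}
For each crossing in an occupied cell $C$ of $\Gamma_1$, and for each of the four cells $E$ of $\Gamma$ that meet at this crossing, we guess whether $E\cap C$ contains a point of $Q$. There are at most $16^t$ options.

\paragraph{The pattern.}
Let $E=V\cap R$ be the cell of $\Gamma$ in column $V$ and row $R$. Let $R^\circ$ be the union of the rows of $\Gamma_1$ contained in $R$, and let $V^\circ$ be the union of the columns of $\Gamma_1$ contained in $V$. We color $E$ by the first rule below that applies. All the rules can be evaluated from the guesses.
\begin{enumerate}
\item If $E$ contains a marked point, use its color. If step C says that $E$ contains a point of a cell $C$ of $\Gamma_1$, use the color of the points of $C$.
\item If a run of $R^\circ$ starts to the left of $V$ and ends to the right of $V$, use its color.
\item If a run of $V^\circ$ starts below $R$ and ends above $R$, use its color.
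\item Use any color.
\end{enumerate}

\begin{lemma}\label{lem:match}
If all guesses are correct, then the resulting pattern matches $\Gamma$.
\end{lemma}
\begin{proof}
The runs of $R^\circ$ are defined, since the at most $k$ vertical lines of $\Gamma$ separate the colors in $R$. The same holds for $V^\circ$.

Let $p\in Q\cap E$, and let $C$ be the cell of $\Gamma_1$ that contains $p$. If rule 1 applies, it gives the color of $p$, because $E$ is monochromatic. Assume that it does not apply. If $p\notin V^\circ$, then a line bounding $V$ passes through the column of $C$. If $p\notin R^\circ$, then a line bounding $R$ passes through the row of $C$. If both held, then a corner of $E$ would lie in $C$, and rule 1 would apply. Hence $p\in R^\circ$ or $p\in V^\circ$.

Suppose that $p\in R^\circ$. The first and the last point of its run are marked and lie in $R$, so they are not in $V$. Thus this run starts to the left of $V$ and ends to the right of $V$. It is the only such run, since the runs of $R^\circ$ span disjoint $x$-intervals. So rule 2 gives the color of $p$.

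Suppose that $p\in V^\circ$. Then $V$ contains a column of $\Gamma_1$. Rule 2 does not apply: every run of $R^\circ$ lies in one column of $\Gamma_1$, so rule 2 would make $V$ a proper subset of such a column. As in the previous case, rule 3 gives the color of $p$.
\end{proof}

\subsection{Wrap up}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute $\Gamma_0$, $Q$, and $G$ in time $\Oh(n\log n)$. The steps of Section~\ref{sec:branch} create $2^{\Oh(k\log k+k\min\{k,\sqrt{\log n}\})}$ branches. In each branch we construct one pattern $M$ and solve $\mathcal I_M$, in time $k^{\Oh(k)}n$. By Lemma~\ref{lem:pattern}, any labeling that we find yields a solution. If a solution exists, then some branch finds a labeling, by Lemmas~\ref{lem:pattern}, \ref{lem:crossings}, and~\ref{lem:match}.
\end{proof}

\section{From Clique to Optimal Discretization}\label{sec:hard}

In \clique we are given a graph on the vertex set $[\nu]$ and an integer $\kappa$, and we ask for $\kappa$ pairwise adjacent vertices. The problem is NP-complete, and it is W[1]-complete parameterized by $\kappa$. We assume that $2\le\kappa\le\nu$ and that the graph has an edge.

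\subsection{The frame}

The following construction works in dimension two or three. All points will have integer coordinates, so we may assume that the separating hyperplanes have coordinates in $\mathbb Z+\frac12$. Fix an integer $D\ge2$. On the $i$th coordinate axis, place \emph{guards} at the positions $0,D,\dots,t_iD$, colored alternately, with red at the origin. Call the intervals between consecutive guards \emph{gaps}, and set $k=\sum_i t_i$. A separation of size at most $k$ has exactly one hyperplane in each gap.

We designate some gaps as \emph{tracks}, never using the first gap of an axis. A \emph{band} is a maximal sequence of consecutive tracks; it will have one or two tracks. A \emph{box} is a product of closed bands, one from each axis. All further points are placed in boxes. Any choice of one hyperplane per gap isolates each guard and separates different boxes from each other. So it is a separation if and only if it separates the colors within each box. We leave one gap before each band, so $k$ is at most twice the number of tracks.

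Each track has local coordinates from $0$ to $D$. Its \emph{value} is $z\in[D]$ if its hyperplane has local coordinate $z-\frac12$. A point with local coordinate $a$ is on the high side of this hyperplane if $a\ge z$, and on the low side otherwise.

\subsection{Two dimensions}

\paragraph{Equality gadget.}
Take a track on the $x$-axis with value $x$ and a track on the $y$-axis with value $y$. In their product, place blue points at $(0,D)$ and $(D,0)$ and red points at $(a,a)$ for $1\le a<D$. If $x=y$, then each red point is high in both directions or low in both, so the colors are separated. If $x<y$, then $(x,x)$ shares a cell with $(D,0)$. If $y<x$, then $(y,y)$ shares a cell with $(0,D)$. Thus the gadget is separated if and only if $x=y$.

\paragraph{Exclusion gadget.}
Let $A,B\subseteq[D]$. Take a box formed by two bands with two tracks each. Suppose that the left and the upper track both have value $z$, and that the right and the lower track both have value $z'$. In the upper left square, place red points at $(a,a-1)$ for $a\in A$. In the lower right square, place blue points at $(b-1,b)$ for $b\in B$.

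The four lines cut the box into nine cells, and only the central one can contain both colors. The red point $(a,a-1)$ lies in the central cell if and only if $a\ge z$ and $a-1<z$, that is, $a=z$. Likewise, the blue point $(b-1,b)$ lies there if and only if $b=z'$. Thus the gadget is separated if and only if $(z,z')\notin A\times B$.

\begin{lemma}\label{lem:reduction}
An instance of \clique can be transformed in polynomial time into an equivalent instance of \optdis with $k=\Oh(\kappa^2\sqrt{\log\nu})$.
\end{lemma}
\begin{proof}
Identify $[D]$ with the set of ordered pairs of adjacent vertices. For $1\le i<j\le\kappa$, introduce a variable $z_{ij}\in[D]$. Its value $(u,u')$ proposes $u$ as the $i$th and $u'$ as the $j$th vertex of the clique. For each $i$, list the $\kappa-1$ variables that involve $i$, and require every two consecutive ones to propose the same $i$th vertex. There are fewer than $\kappa^2$ requirements, and they can be satisfied if and only if there is a clique of size $\kappa$.

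Write the vertices as strings of $\ell=\lceil\log_2\nu\rceil$ bits. A requirement on variables $z,z'$ is a conjunction of $2\ell$ conditions of the form $(z,z')\notin A\times B$. Namely, for each position and each $\beta\in\{0,1\}$, we forbid that the vertex proposed by $z$ has bit $\beta$ in this position while the vertex proposed by $z'$ has bit $1-\beta$.

Give each variable a \emph{master} band with one track on each axis, and put an equality gadget in the box of these two bands. Give each requirement $\sigma=\lceil\sqrt{2\ell}\,\rceil$ bands with two tracks on each axis. Let $z,z'$ be its variables. Using equality gadgets, tie each of its left and upper tracks to the master of $z$ on the other axis, and each of its right and lower tracks to the master of $z'$ on the other axis. The bands of the requirement form $\sigma^2\ge2\ell$ boxes with each other. In these boxes, put one exclusion gadget for each of the $2\ell$ conditions.

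The two variables of a requirement are distinct, so no box receives two gadgets. Hence a separation of size at most $k$ exists if and only if the requirements can be satisfied. There are $\Oh(\kappa^2\sigma)$ tracks and polynomially many points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}, ``only if'' direction]
Suppose that \optdis can be solved in time $2^{\Oh(k^2/g(k))}n^{\Oh(1)}$, with $g$ computable, nondecreasing, and unbounded. Run this algorithm on the instance of Lemma~\ref{lem:reduction}, where $k^2=\Oh(\kappa^4\log\nu)$. If $g(k)\ge\kappa^4$, it takes time $\nu^{\Oh(1)}$. Otherwise, $k$ is bounded by a computable function of $\kappa$. So \clique is fixed-parameter tractable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
We use the cross-composition theorem~\cite{BJK}. Suppose that the OR of any $T$ instances of an NP-hard problem, all from one class of a polynomial equivalence relation, can be encoded in polynomial time as one instance whose parameter is polynomial in $\log T$ and in the largest input size. Then the target problem has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

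Take $T$ instances of \clique with the same $\nu$ and $\kappa$. Their disjoint union has a clique of size $\kappa$ if and only if one of them does. Lemma~\ref{lem:reduction} turns the union into an instance with $k=\Oh(\nu^2\sqrt{\log(T\nu)})$, as required.

Lemma~\ref{lem:reduction} is also a polynomial parameter transformation from \clique parameterized by $\kappa\log\nu$, which is WK[1]-complete~\cite{HKSWW}. Membership of \optdis in WK[1] is due to W{\l}odarczyk~\cite{Wlo}.
\end{proof}

\subsection{Three dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
Let $D=2\nu+1$ and $R\subseteq[\nu]^2$. Take one track on each axis, with values $x,y,z$. In their product, place blue points at $(0,0,0)$ and $(D,D,D)$. Place a red point at each $(a,b,c)\in\{0,\dots,D\}^3$ such that either $a+b+c\in\{D-2,D-1\}$, or $a+b+c=D$ and $(a,b)\notin R$.

The colors fail to be separated exactly when some red point is coordinatewise at least $(x,y,z)$ or coordinatewise at most $(x-1,y-1,z-1)$. If $x+y+z<D$, then the former holds for a red point with sum $D-1$. If $x+y+z>D$, then the latter holds for a red point with sum $D-2$. If $x+y+z=D$, then the only candidate is $(x,y,z)$ itself. So this gadget is separated if and only if $x+y+z=D$ and $(x,y)\in R$. For every $(x,y)\in R$, the value $z=D-x-y$ lies in $[D]$.

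Given an instance of \clique, create bands with one track each: $x_1,\dots,x_\kappa$ on the first axis, $y_1,\dots,y_\kappa$ on the second, and $z_{ij}$ for $i,j\in[\kappa]$ on the third. In the box of $x_i$, $y_j$, and $z_{ij}$, put the gadget for the equality relation on $[\nu]$ if $i=j$, and for the adjacency relation otherwise. The resulting instance is equivalent to the given one and has $k=\Oh(\kappa^2)$.
\end{proof}

\section{From Optimal Discretization to Clique}\label{sec:converse}

We return to the notation of Section~\ref{sec:alg}, now with two colors and $k\ge2$. We first show that some solution can be assembled from a few precomputed pieces.

\begin{lemma}\label{lem:pieces}
Given $s\in[k]$, one can compute in time $2^{\Oh(ks)}k^{\Oh(k)}n^{\Oh(1)}$ a family $\mathcal F$ of sets of at most $k+1$ allowed lines with the following property. If there is a solution, then some solution is a union of at most $2(k+1)/s$ members of $\mathcal F$.
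\end{lemma}
\begin{proof}
Let $\Gamma$ be a solution, let $M$ be a pattern that matches it, and let $h=h_\Gamma$. Let $Z$ be a set of $k+1$ odd vertices that contains all jumps of $h$, and apply Lemma~\ref{lem:clusters}. Within each class, greedily unite clusters into \emph{groups} of at most $2s$ vertices, so that all groups of the class but one have at least $s$ vertices. There are at most $2(k+1)/s$ groups.

For a group $B$, let $U_B=\bigcup_{v\in B}J(v)$. Let $\partial U_B$ be the set of vertices outside $U_B$ that have a neighbor in $U_B$, and let $\Lambda_B=h(U_B)$. By Lemma~\ref{lem:clusters}(i), all jumps of $h$ in $U_B$ belong to $B$. So every label in $\Lambda_B$ is $h(v)$ or $h(v+1)$ for some $v\in B$, and $|\Lambda_B|\le4s$.

The \emph{local instance} of $B$ is obtained from $\mathcal I_M$ as follows. Keep only the edges with an endpoint in $U_B$. Restrict their relations so that the vertices of $U_B$ take labels in $\Lambda_B$ and the vertices of $\partial U_B$ take the same labels as in $h$. The graph is still $d$-sparse, and $h$ satisfies this instance. The instance is determined by the following data.
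\begin{itemize}
\item The parts $J(v)$, $v\in B$, and their division into clusters. These parts come from a single trace, so by~\eqref{eq:traces} there are $n(k\log n)^{\Oh(k)}$ options.
\item The restriction of $h$ to $\partial U_B$. For each cluster $A\subseteq B$, take the parts of level $i_A$ that are disjoint from $U_A$ and adjacent to it. These at most $(k+1)\Delta$ parts cover $\partial U_B$. By Lemma~\ref{lem:clusters}(i) they avoid $Z$, so $h$ is constant on each of them. Since $h$ is nondecreasing, there are $k^{\Oh(k)}$ options for its values at their left ends.
\item The dimensions of $M$, the set $\Lambda_B$, and the entries of $M$ that have an index in $\Lambda_B$. There are $2^{\Oh(ks)}$ options.
\end{itemize}
The algorithm enumerates all possible data and solves each resulting instance by Theorem~\ref{thm:csp}. When it finds a labeling, it adds to $\mathcal F$ the set of those jumps $v\neq2n+1$ of the labeling for which $\{v,v+1\}$ is a kept edge. These jumps are allowed lines. The running time is as claimed, because $(\log n)^{\Oh(k)}\le k^{\Oh(k)}n^{\Oh(1)}$; to see this, distinguish whether $\log n\le k^2$.

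Let $h_B$ be the labeling found for the local instance of $B$. Define $h'$ to equal $h_B$ on $U_B$ for every group $B$, and $h$ elsewhere. By Lemma~\ref{lem:clusters}(ii), the sets $U_B$ are disjoint and nonadjacent. So $h'$ is well defined and agrees with $h_B$ on $U_B\cup\partial U_B$. Hence $h'$ satisfies every constraint of $\mathcal I_M$, and the constraints on the path edges make it nondecreasing. By Lemma~\ref{lem:pattern}, its jumps other than $2n+1$ form a solution.

If a path edge $\{v,v+1\}$ meets no set $U_B$, then $v\notin Z$ and $h'$ agrees with $h$ on this edge, so $v$ is not a jump of $h'$. Therefore the new solution is the union of the sets added to $\mathcal F$ for the groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}, ``if'' direction]
Assume that $\FPT=\Wone$, and let $r\in[k]$. Apply Lemma~\ref{lem:pieces} with $s=\lceil k/r\rceil$, and close $\mathcal F$ under taking subsets. If there is a solution, then some solution is a disjoint union of $m=4r$ sets $F_1,\dots,F_m\in\mathcal F$, possibly empty.

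Guess the numbers of its vertical and horizontal lines and, for each $j$, which set $F_i$ contains its $j$th smallest line. There are $k^{\Oh(k)}$ options. Now regard $F_1,\dots,F_m$ as variables with domain $\mathcal F$. Each line is determined by one variable. An assignment gives a solution consistent with the guess if and only if the following conditions hold: each $F_i$ has the right size, each line has the right direction, consecutive lines are in increasing order, and each cell is monochromatic. Each condition involves at most four variables.

Build a graph with a vertex for each set of four variables and each assignment to them that satisfies all conditions among them. Join two vertices if they belong to different sets and agree on their common variables. The cliques of size $\binom m4$ correspond to the assignments that satisfy all conditions. By our assumption, we can find such a clique in time $f(r)|\mathcal F|^{\Oh(1)}$, where $f$ is computable and increasing. The total running time is
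\[
f(r)\cdot2^{\Oh(k^2/r+k\log k)}\,n^{\Oh(1)},
\]
with constants that do not depend on $r$. Choose $r$ as the largest integer in $[k]$ with $f(r)\le f(1)\cdot 2^k$. This is a computable, nondecreasing, and unbounded function of $k$, so the running time is $2^{o(k^2)}n^{\Oh(1)}$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Unless $\FPT=\Wone$, the best parametric factor for \optdis is $2^{\Theta(k^2)}$, and it is attained in time linear in $n$ after sorting. Since $k\sqrt{\log n}\le k^2+\log n$, under the same assumption the term $k\sqrt{\log n}$ in Theorem~\ref{thm:main} cannot be replaced by $o(k\sqrt{\log n})$ for all $k$ and $n$.

Our hard instances have $k$ close to $\sqrt{\log n}$, and they do not show that the term $k\log k$ is needed. Can instances with $n=k^{\Oh(1)}$ be solved in time $2^{\Oh(k)}$?

The question of Bonnet, Giannopoulos, and Lampis~\cite{BGL} about lines with three prescribed slopes is also not answered here. It lies between the tractable case of Theorem~\ref{thm:main} and the hard case of Theorem~\ref{thm:3d}.

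\end{document}
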